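\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\allowdisplaybreaks
\newcommand{\B}{\textrm{B}}
\newcommand{\tr}{\textrm{tr}}
\newcommand{\Tr}{\textrm{Tr}}
\newcommand{\bphi}{\bar{\phi}}

\begin{document}

\title{Yang-Mills Yukawa model in curved spacetime beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The Vilkovisky-DeWitt effective action of a gauge theory with scalars and spinors in curved spacetime is renormalised to all orders in the loop expansion. The gauge group, representations, masses and background fields are arbitrary. The field space metric used in one-loop work cannot be kept fixed, because it leaves a non-polynomial pole at two loops. All divergences are removed once the metric is renormalised. The inverse metric of the scalars then obeys an exact linear renormalisation group equation, and the anomalous dimension of the background scalar field is the Landau gauge one plus a term exactly linear in the metric. The coefficients are given to two loops. The finite one-loop action is found for general masses to second order in the curvature, together with the gradient term for a scalar background of fixed direction. These results determine the effective action at next-to-leading logarithmic order. The running of the metric already changes the leading logarithms.}

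\maketitle

\section{Introduction}\label{sec-intro}

Toms~\cite{Toms}, extending~\cite{Toms2}, calculated the one-loop divergences in the scalar sector of a $G\times U(1)$ Yukawa model in curved spacetime. He used the gauge condition independent effective action of Vilkovisky and DeWitt~\cite{Vilkovisky,DeWitt,ParkerToms}, and deduced its one-loop logarithms for the massless theory. Background vector and spinor fields were left aside. Our aim is to extend these results to a general renormalisable gauge theory and to higher orders.

The construction requires a metric on the space of fields, which is normally read off from the kinetic terms. We will see that this prescription fails at two loops. Let $h$ be the metric for the scalars and $1/k_a$ that for the gauge fields. Our main result is that, to all orders and for all backgrounds, the effective action is made finite by the usual renormalisation of the couplings and spinors together with
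\begin{equation}
h_\B^{-1}=Z_\phi\,(h^{-1}+\Lambda)\,Z_\phi^T,\qquad k_\B=Z_\theta^{-1}k,\qquad \bphi_\B=Z_\phi\,(1+\Lambda h)\,\bphi.\label{main}
\end{equation}
Here $Z_\phi$ and $Z_\theta$ are the scalar and ghost renormalisation factors of the ordinary Landau gauge. The matrix $\Lambda$ is symmetric, linear in $k$ and independent of $h$. It follows that the running of the metric and of the background field can be solved by quadrature at any order. Combining this with the finite one-loop action, we sum the leading and next-to-leading logarithms of the potential, the curvature terms and the gradient term.

The closest earlier work is the following. Lin and Chyi~\cite{LinChyi} improved the Vilkovisky-DeWitt potential of an Abelian model in flat spacetime, using one-loop renormalisation group functions and a fixed metric, and left the next order open. Other applications to Higgs fields include~\cite{BounakisMoss,Collison}. That the effective action depends on the metric is well known; see for example~\cite{Odintsov}. The conventional, gauge dependent, Standard Model potential in curved spacetime is given in~\cite{Markkanen}.

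There are also related results on 't~Hooft gauges in flat spacetime. Martin and Patel~\cite{MartinPatel} found the two-loop potential in a two-parameter family of such gauges, and the one-loop running of the gauge parameters. Sperling, St\"ockinger and Voigt~\cite{SSV1,SSV2}, following Kraus and Sibold~\cite{KrausSibold}, renormalised vacuum expectation values by placing a background scalar in a BRST doublet. We borrow this device, and our two-loop coefficient~\eqref{kappa} agrees with a limit of theirs. To our knowledge the new results are the all-order formula~\eqref{main} and its consequences for the Vilkovisky-DeWitt action, the finite curvature and gradient terms, and the resummation.

The paper is arranged as follows. The model is defined in Sec.~\ref{sec2} and its effective action in Sec.~\ref{sec3}. The finite one-loop contributions of the Bose and spinor fields are found in Secs.~\ref{sec4} and~\ref{sec5}. In Sec.~\ref{sec6} we derive~\eqref{main} and the renormalisation group functions, and exhibit the pole left by a fixed metric. The logarithms are summed in Sec.~\ref{sec7}, and Sec.~\ref{sec8} concludes. Two appendices contain the loop integrals.

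\section{General gauged Yukawa model}\label{sec2}

We use Riemannian signature, with $R>0$ on the sphere. The gauge group is compact and has dimension $d_G$. There are $d_S$ real scalars $\phi$ and any number of Weyl spinors $\psi$, with action
\begin{align}
S=\int dv_x\Big[&\sum_a\frac{1}{4g_a^2}F^a_{\mu\nu}F^{a\mu\nu}+\frac12|D_\mu\phi|^2+U(\phi,R)+\psi^\dagger\bar\sigma^\mu D_\mu\psi\nonumber\\
&+\frac12\big(\psi^T\mathcal M(\phi)\psi+\textrm{h.c.}\big)+\alpha_1R^{\mu\nu\lambda\sigma}R_{\mu\nu\lambda\sigma}+\alpha_2R^{\mu\nu}R_{\mu\nu}+\alpha_3R^2\Big].\label{action}
\end{align}
Here $D_\mu\phi=\nabla_\mu\phi+A^a_\mu T_a\phi$, with $T_a$ real and antisymmetric. The potential is $U=U_0(\phi)+R\,U_1(\phi)$, where $U_0$ and $U_1$ are invariant polynomials of degree at most four and two. The symmetric matrix $\mathcal M$ has degree at most one and contains the scalar and pseudoscalar masses and Yukawa couplings. We define
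\begin{equation}
C=-\sum_ag_a^2T_a^2,\qquad Y_{ij}=\textrm{Re}\,\tr\big(\mathcal M_{,i}^\dagger\mathcal M_{,j}\big).
\end{equation}
For the factor of the group containing the index $a$, the adjoint Casimir invariant is $C_a$, and the Dynkin indices of the Weyl spinors and real scalars are $S_{F,a}$ and $S_{S,a}$.

We use modified minimal subtraction in $d=4-2\epsilon$ dimensions. As in~\cite{Toms}, the regularisation is assumed to respect the gauge symmetry. We write $\int_p=\int d^dp/(2\pi)^d$ and suppress powers of $\mu^\epsilon$. Only parity-even finite terms are recorded.

Our example will be the model of~\cite{Toms} with $G=SU(d_R)$. It has a complex scalar $\Phi$ and a Dirac spinor $\Psi$ in the fundamental representation, and a singlet Dirac spinor $\chi$. Their $U(1)$ charges are $e_s,e_\psi,e_\chi$, and the scalar and pseudoscalar Yukawa couplings are $w,w_5$. With $\varphi^2=2|\Phi|^2$, $y_\pm=w\pm iw_5$ and $C_2=(d_R^2-1)/2d_R$,
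\begin{equation}
U=\tfrac12(m_s^2+\xi R)\varphi^2+\tfrac{\lambda}{24}\varphi^4,\qquad C=e_s^2+g^2C_2,\qquad Y=|y_+|^2+|y_-|^2,\label{model}
\end{equation}
apart from the cosmological and Einstein terms in $U$.

\section{Background field method and effective action}\label{sec3}

We take the field space metric to be
\begin{equation}
\int dv_x\Big[\sum_a\frac{1}{k_a}\,\delta A^a_\mu\,\delta A^{a\mu}+\delta\phi^Th\,\delta\phi\Big].\label{metric}
\end{equation}
The $k_a>0$ are constant on each factor of the group, and $h$ is a positive symmetric matrix commuting with the $T_a$. (With several $U(1)$ factors, $g^2$ and $k$ are matrices on the Abelian subalgebra, which can be diagonalised together at any given scale.) The overall scale of~\eqref{metric} is irrelevant. When $h$ is a multiple of the identity only the ratios
\begin{equation}
z_a=hk_a/g_a^2
\end{equation}
matter. The choice made in~\cite{Toms,LinChyi} is $z_a=1$.

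An infinitesimal gauge transformation is $\delta A_\mu=-D_\mu\varepsilon$, $\delta\phi=\varepsilon^aT_a\phi$. The Landau-DeWitt condition says that the quantum field is orthogonal to the orbit through the background $(\bar A,\bphi)$:
\begin{equation}
\mathcal F^a=\bar D^\mu(A_\mu-\bar A_\mu)^a+\omega^a\cdot(\phi-\bphi)=0,\qquad \omega^a=k_aT_ah\bphi.\label{gauge}
\end{equation}

We use the following known result~\cite{FradkinTseytlin,Rebhan,ParkerToms}. If the metric is field independent and the gauge generators are affine in the fields, then DeWitt's effective action equals, to all orders, the one-particle irreducible functional in the Landau-DeWitt gauge with the mean fields set equal to the background. The reason is that a straight line orthogonal to one orbit is then orthogonal to every orbit it meets, so~\eqref{gauge} gives normal coordinates on the space of orbits. A spinor term cannot be added to~\eqref{metric} without a new mass scale. We therefore transport spinors along these lines, and they do not enter~\eqref{gauge}. This convention matters only if the background spinor is non-zero.

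In Secs.~\ref{sec4} and~\ref{sec5} only the scalar and gravitational backgrounds are kept. Put $\phi=\bphi+\eta$, rescale $A^a\to g_aA^a$, and define
\begin{equation}
N_{ia}=g_a(T_a\bphi)_i,\quad W_{ia}=\omega^a_i/g_a,\quad M^2=N^TN,\quad X=NW^T,\quad m^2_{ij}=U_{,ij}(\bphi,R).
\end{equation}
The quadratic Bose Lagrangian and the constraint are
\begin{equation}
\mathcal L_2=\tfrac14F_{\mu\nu}^2+\tfrac12|\nabla_\mu\eta+NA_\mu|^2-\eta^T(\nabla^\mu N)A_\mu+\tfrac12\eta^Tm^2\eta,\qquad \nabla^\mu A_\mu+W^T\eta=0.\label{quad}
\end{equation}
The ghost operator is $\Delta+W^TN$, where $\Delta=-\nabla^2$.

\section{Bose field contribution}\label{sec4}

\subsection{Potential and curvature terms}

Let $\bphi$ be constant. Up to four derivatives of the spacetime metric, a derivative of $R$ can only occur in the total derivative $\nabla^2R$. We may therefore treat the $R$ in $m^2$ as a constant.

As in~\cite{Toms} we impose the constraint with a multiplier $i\sigma$, and add to $\mathcal L_2$ the term $\frac12(\nabla^\mu A_\mu)^2-\frac12|W^T\eta|^2$, which vanishes on the constraint surface. With $\tilde\sigma=N^T\eta-i\sigma$ the Lagrangian becomes
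\begin{equation}
\tfrac12A^T(\Delta_1+M^2)A+A^{\mu T}\nabla_\mu\tilde\sigma-\tilde\sigma^TW^T\eta+\tfrac12\eta^T(\Delta+m^2+X+X^T-WW^T)\eta,
\end{equation}
where $\Delta_1$ is the Hodge Laplacian on vectors. Since $\Delta_1\nabla=\nabla\Delta$, the integral over $A$ produces $-\frac12\tilde\sigma^T\Delta(\Delta+M^2)^{-1}\tilde\sigma$. The integral over $\tilde\sigma$ then adds $WW^T+X^TX/\Delta$ to the operator acting on $\eta$. Including the ghosts,
\begin{align}
\Gamma^{(1)}_{\rm Bose}&=\tfrac12\Tr\ln(\Delta_1+M^2)-\tfrac12\Tr\ln(\Delta+M^2)-\Tr\ln(\Delta+W^TN)+\tfrac12\Tr\ln\mathcal P(\Delta),\label{dets}\\
\mathcal P(s)&=s^{d_G-d_S}\det\big[(s+X^T)(s+X)+s\,m^2\big]=\prod_j(s+\nu_j).\label{poly}
\end{align}
The determinant in~\eqref{poly} has a factor of $s$ for each null vector of $X$, so $\mathcal P$ is a polynomial. The result extends to zero modes of $\Delta$ by continuity. Only minimal operators appear in~\eqref{dets}.

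An operator $\mathcal O$ with heat kernel trace density $(4\pi\tau)^{-d/2}(b_0+b_1\tau+b_2\tau^2+\cdots)$ gives
\begin{equation}
\tfrac12\Tr\ln(\mathcal O+\nu)=\int\frac{dv_x}{32\pi^2}\Big[\frac{b_0\nu^2}{2}\Big(L-\frac32-\frac1\epsilon\Big)-b_1\nu\Big(L-1-\frac1\epsilon\Big)+b_2\Big(L-\frac1\epsilon\Big)\Big]\label{heat}
\end{equation}
to this order, where $L=\ln(\nu/\mu^2)$. The standard coefficients~\cite{ParkerToms} for $\Delta$ are $(1,R/6,E_0)$, with
\begin{equation}
E_0=\tfrac1{180}R^{\mu\nu\lambda\sigma}R_{\mu\nu\lambda\sigma}-\tfrac1{180}R^{\mu\nu}R_{\mu\nu}+\tfrac1{72}R^2.
\end{equation}
Those of $\Delta_1$ minus those of $\Delta$ are $(3,-R/2,E_1)-2\epsilon\,(1,R/6,E_0)$, with
\begin{equation}
E_1=-\tfrac1{15}R^{\mu\nu\lambda\sigma}R_{\mu\nu\lambda\sigma}+\tfrac{29}{60}R^{\mu\nu}R_{\mu\nu}-\tfrac18R^2.
\end{equation}
After subtraction of the poles the Lagrangian is
\begin{align}
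V^{(1)}_{\rm Bose}&=\frac1{32\pi^2}\Big[\tr f_1(M^2)-2\,\tr f_0(X)+\sum_jf_0(\nu_j)\Big],\label{VB}\\
f_0(\nu)&=\tfrac12\nu^2\big(L-\tfrac32\big)-\tfrac16R\nu(L-1)+E_0L,\nonumber\\
f_1(\nu)&=\tfrac32\nu^2\big(L-\tfrac56\big)+\tfrac12R\nu\big(L-\tfrac53\big)+E_1L+2E_0.\nonumber
\end{align}
The $\nu_j$ depend on $R$, and~\eqref{VB} is to be expanded to second order in the curvature. Modes that are massless at $R=0$, such as unbroken gauge fields, have no local expansion. We omit them from the sums and collect them in a non-local term $\Gamma_0$. Formulas are written for positive squared masses and are otherwise continued analytically.

In the model~\eqref{model} the non-zero eigenvalues of $M^2$, and the non-zero eigenvalues $c$ of $X$, are
\begin{subequations}
\begin{align}
M^2&=\tfrac14g^2\varphi^2,& c&=\tfrac14z_2g^2\varphi^2&&(2d_R-2\ \textrm{times}),\\
M^2&=\big(e_s^2+\tfrac{d_R-1}{2d_R}g^2\big)\varphi^2,& c&=\big(z_1e_s^2+\tfrac{d_R-1}{2d_R}z_2g^2\big)\varphi^2&&(\textrm{once}),
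\end{align}
\end{subequations}
where $z_1$ and $z_2$ belong to $U(1)$ and $G$. One of the $\nu_j$ is $m_s^2+\xi R+\lambda\varphi^2/2$. Each $c$ supplies two more through
\begin{equation}
P(s,c)=(s+c)^2+s\,m_G^2=(s+\nu_+)(s+\nu_-),\label{P}
\end{equation}
with $m_G^2=m_s^2+\xi R+\lambda\varphi^2/6$. The flat Abelian case with $z=1$ agrees with~\cite{LinChyi}.

\subsection{Gradient term}

Now let $\bphi=\varphi(x)n$, with $n$ a constant unit vector. We assume that $n$ is an eigenvector of $h$ and that the gradient of $U_0$ at $\varphi n$ is parallel to $n$ for all $\varphi$. Every $n$ has these properties in the model~\eqref{model} and in the Standard Model. The coefficient $Z(\varphi)$ of $\frac12(\nabla\varphi)^2$ can be calculated in flat space.

Let $\mathcal T$ be the span of the vectors $T_an$. Invariance of $U_0$ implies that $m^2$ acts on $\mathcal T$ as the number $m_G^2=\varphi^{-1}dU_0/d\varphi$. The matrices $X$ and $\widetilde M^2=NN^T$ are symmetric and positive on $\mathcal T$, but need not commute. With $P$ as in~\eqref{P}, and a prime denoting $d/d\varphi$ at fixed $s$, Appendix~\ref{appA} gives
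\begin{align}
16\pi^2Z^{(1)}_{\rm Bose}={}&\frac3{\varphi^2}\,\tr_{\mathcal T}\Big[\widetilde M^2\ln\frac{\widetilde M^2}{\mu^2}+m_G^2\int_0^\infty s\,ds\,P(s,X)^{-1}\frac{\widetilde M^2}{s+\widetilde M^2}\Big]+\sum_c\zeta(c)\nonumber\\
&+\frac12\sum_{i,j\perp\mathcal T}\big[(m^2)'_{ij}\big]^2\int_0^1\frac{v(1-v)\,dv}{vm_i^2+(1-v)m_j^2}.\label{ZB}
\end{align}
The last sum is taken in an eigenbasis of $m^2$, and
\begin{align}
\zeta(c)&=\frac c{\varphi^2}\Big[2\ell+\frac13+\varphi(\ell-cI)'\Big]+\frac18\int_0^\infty ds\,\Big(\frac{P'}P\Big)^2\frac{\partial}{\partial s}\frac{s(s^2-c^2)}{P},\label{zeta}\\
\ell&=\frac{\nu_+\ln(\nu_+/\mu^2)-\nu_-\ln(\nu_-/\mu^2)}{\nu_+-\nu_-}-1,\qquad I=\frac{\ln(\nu_+/\nu_-)}{\nu_+-\nu_-}.
\end{align}
The remaining integrals are convergent and elementary. As a check, take scalar electrodynamics with the scalar potential neglected and $k\to0$, so that~\eqref{gauge} becomes the Landau gauge. Then~\eqref{ZB} reduces to the known value $3e^2\ln(e^2\varphi^2/\mu^2)$~\cite{MetaxasWeinberg}.

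\section{Spinor field contribution}\label{sec5}

At one loop the spinors do not see the field space metric, and the calculation is the conventional one. For constant $\bphi$, each eigenvalue $\nu$ of $\mathcal M^\dagger\mathcal M$ contributes $-\frac14\Tr\ln(-\nabla^2+R/4+\nu)$, the trace being over four-component spinors. From~\eqref{heat},
\begin{align}
V^{(1)}_{\rm Fermi}&=-\frac1{16\pi^2}\sum_\nu\Big[\tfrac12\nu^2\big(L-\tfrac32\big)+\tfrac1{12}R\nu(L-1)+E_{1/2}L\Big],\label{VF}\\
E_{1/2}&=-\tfrac7{1440}R^{\mu\nu\lambda\sigma}R_{\mu\nu\lambda\sigma}-\tfrac1{180}R^{\mu\nu}R_{\mu\nu}+\tfrac1{288}R^2.\nonumber
\end{align}

For the gradient term let $m_I$ be the eigenvalues of the Hermitian matrix $\mathbb M=\left(\begin{smallmatrix}0&\mathcal M^\dagger\\ \mathcal M&0\end{smallmatrix}\right)$. A variation $\delta\mathbb M$ carrying momentum $q$ contributes at second order
\begin{equation}
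\frac12\sum_{I,J}|\delta\mathbb M_{IJ}|^2\int_p\frac{m_Im_J-p\cdot(p+q)}{(p^2+m_I^2)((p+q)^2+m_J^2)}.
\end{equation}
Up to terms whose integral is independent of $q$, the numerator equals $\frac12[q^2+(m_I+m_J)^2]$. Using~\eqref{bubble}, with $D_{IJ}=vm_I^2+(1-v)m_J^2$, we find
\begin{equation}
16\pi^2Z^{(1)}_{\rm Fermi}=-\frac12\sum_{I,J}|\mathbb M'_{IJ}|^2\int_0^1dv\Big[\ln\frac{D_{IJ}}{\mu^2}+\frac{v(1-v)(m_I+m_J)^2}{D_{IJ}}\Big].\label{ZF}
\end{equation}

\section{Counterterms and renormalisation group functions}\label{sec6}

All background fields are now arbitrary.

\subsection{Counterterms to all orders}

If $\omega=0$, then~\eqref{gauge} is the ordinary background Landau gauge. We take from the literature that this theory is renormalisable, also in curved spacetime~\cite{KlubergStern,Barvinsky,Lavrov}. It is made finite by the gauge independent renormalisation of the parameters in~\eqref{action}, together with
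\begin{equation}
A_\B-\bar A=Z_\theta^{-1}(A-\bar A),\qquad\phi_\B=Z_\phi\phi,\qquad\psi_\B=Z_\psi\psi.\label{Landau}
\end{equation}
The background $\bar A$ and the ghost $\theta$ are unchanged, while the antighost $\bar\theta$ and the multiplier $\sigma$ are multiplied by $Z_\theta$. That the same factor renormalises the ghost propagator and the gauge field is Taylor's theorem~\cite{Taylor}. These factors commute with the gauge group and have their flat spacetime values.

We first treat $\omega^a_i(x)$ as an independent external field. The term $\sigma_a\,\omega^a\cdot\bphi$ in the action is linear in the quantum fields and does not enter one-particle irreducible loops, so we drop it for the moment. The BRST operator $Q$ acts by
\begin{equation}
QA_\mu=-D_\mu\theta,\qquad Q\phi=\theta^aT_a\phi,\qquad Q\bar\theta=\sigma,\qquad Q\omega=\Omega,\qquad Q\sigma=Q\Omega=0,
\end{equation}
and in the usual way on $\psi$ and $\theta$. The anticommuting source $\Omega$ is introduced as in~\cite{KrausSibold,SSV1}.

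Add to $S$ the term $Q\int\bar\theta_a\mathcal F^a$, and sources $K_f$ for the variations of the fields $f=A,\phi,\psi,\psi^\dagger,\theta$. The total action is
\begin{equation}
\Sigma=\widehat\Sigma+\int dv_x\big(\sigma_a\mathcal F^a-\bar\theta_a\,\Omega^a\cdot\phi\big),\qquad\widehat\Sigma=S+\sum_f\int dv_x\,\widetilde K_f\,Qf,\label{Sigma}
\end{equation}
where $\widetilde K_A=K_A+\bar D\bar\theta$, $\widetilde K_\phi=K_\phi-\bar\theta_a\omega^a$, and $\widetilde K_f=K_f$ otherwise. Because $\mathcal F$ is linear in the quantum fields, the field equations of $\sigma$ and $\bar\theta$ are linear identities for the one-particle irreducible functional. They state that it has the form~\eqref{Sigma}, with $\widehat\Sigma$ replaced by a functional $\widehat\Gamma$ of $f,\widetilde K_f,\omega,\Omega$. The Slavnov-Taylor identity reduces to
\begin{equation}
\int dv_x\Big[\sum_f\frac{\delta\widehat\Gamma}{\delta\widetilde K_f}\frac{\delta\widehat\Gamma}{\delta f}+\Omega\,\frac{\delta\widehat\Gamma}{\delta\omega}\Big]=0.\label{ST}
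\end{equation}

Let $\widehat\Sigma_0$ be $\widehat\Sigma$ with the counterterms of the $\omega=0$ theory included. We will show that the full theory is made finite by
\begin{equation}
\widehat\Sigma_{\rm R}=\widehat\Sigma_0\big|_{\phi\to\phi+J_a\omega^a}-\int dv_x\,\widetilde K_\phi\cdot J_a\Omega^a,\label{SigmaR}
\end{equation}
where the constant matrices $J_a$ form an invariant tensor of the gauge group. For any $J_a$ this action satisfies~\eqref{ST} exactly, since the two new terms $\mp J_a\Omega^a\cdot\delta\widehat\Sigma_0/\delta\phi$ cancel.

Suppose that $J_a$ has been chosen to remove all poles below $r$ loops. The $r$-loop pole is then local, has dimension at most four, and vanishes at $\omega=\Omega=0$. By~\eqref{ST} it is annihilated by
\begin{equation}
\mathcal S=\mathcal S_0+\int dv_x\,\Omega\,\frac\delta{\delta\omega},
\end{equation}
where $\mathcal S_0$ is the linearised Slavnov-Taylor operator of $\widehat\Sigma$ and contains neither $\omega$ nor $\Omega$. The anticommutator of $\mathcal S$ with $\int\omega\,\delta/\delta\Omega$ counts the factors of $\omega$ and $\Omega$. The pole is therefore $\mathcal S\Xi$, where $\Xi$ is local, has ghost number $-1$ and dimension at most four, and contains at least one $\omega$ or $\Omega$.

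Both $\omega$ and $\Omega$ have dimension one, and $\theta$ has dimension zero. The only objects of negative ghost number are the sources:
\begin{itemize}
\item $\widetilde K_\theta$ has dimension four, which is too large.
\item $\widetilde K_\psi$ has dimension $5/2$, and no room is left for a second spinor.
\item $\widetilde K_A$ has dimension three, and nothing is left to contract its vector index.
\item $\widetilde K_\phi$ has dimension three and can multiply exactly one $\omega$.
\end{itemize}
Thus $\Xi=-\int\widetilde K_\phi\cdot\delta J_a\,\omega^a$. The coefficient $\delta J_a$ is dimensionless, so it cannot contain masses, curvature or background fields. It is an invariant tensor by rigid gauge symmetry. The replacement $J_a\to J_a+\delta J_a$ in~\eqref{SigmaR} adds $-\mathcal S\Xi$ at $r$ loops and cancels the pole. This completes the induction.

\subsection{Renormalisation of the field space metric}

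It remains to show that the renormalised theory is again a Vilkovisky-DeWitt theory. Set $K_f=\Omega=0$ and restore $\bphi$ in $\mathcal F$. By~\eqref{SigmaR} the bare scalar is $\phi_\B=Z_\phi(\phi+J_a\omega^a)$. The mean value $\phi=\bphi$ corresponds to $\bphi_\B=Z_\phi(\bphi+J_a\omega^a)$, and
\begin{equation}
Z_\theta^{-1}\mathcal F=\bar D^\mu(A_{\B\mu}-\bar A_\mu)+\omega_\B\cdot(\phi_\B-\bphi_\B),\qquad\omega_\B=Z_\theta^{-1}(Z_\phi^{T})^{-1}\omega.\label{FB}
\end{equation}
The ghost term of the renormalised action is $-\bar\theta\,Q\mathcal F$, with $Q$ acting on the bare fields. We have therefore obtained the bare theory in the gauge~\eqref{FB}.

Now put $\omega^a=k_aT_aj$ with $j=h\bphi$, and define
\begin{equation}
\Lambda=\sum_ak_aJ_aT_a.
\end{equation}
This matrix commutes with the generators, is linear in $k$, and does not depend on $h$. We have $\omega_\B^a=k_{\B a}T_aj_\B$, with $k_\B=Z_\theta^{-1}k$ and $j=Z_\phi^Tj_\B$. Also
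\begin{equation}
\bphi_\B=Z_\phi(h^{-1}+\Lambda)j=Z_\phi(h^{-1}+\Lambda)Z_\phi^T\,j_\B.
\end{equation}
Hence $j_\B=h_\B\bphi_\B$, with $h_\B$ given by~\eqref{main}. So~\eqref{FB} is the Landau-DeWitt condition of a bare metric, provided that $\Lambda$ is symmetric.

To prove this, take $\Omega^a=k_aT_a\,Qj$, so that the last term of~\eqref{SigmaR} contains $-K_\phi\cdot\Lambda\,Qj$. It must cancel the pole obtained by contracting the vertices $K_\phi\cdot\theta^aT_a\phi$ and $-\bar\theta_b\Omega^b\cdot\phi$. Therefore $\Lambda\,\delta(x,x')$ is the pole part of
\begin{equation}
\Pi_{ij}(x,x')=\sum_{a,b}\Big\langle(T_a\phi)_i(x)\;\mathcal G^{ab}(x,x')\,k_b\;(T_b\phi)_j(x')\Big\rangle,\label{Pi}
\end{equation}
where $\mathcal G$ is the inverse of the ghost operator $-Z_\theta\nabla^\mu D_{\B\mu}$. The average may be taken in the massless Landau gauge theory in flat space. There the symmetry $\phi\to-\phi$, $\psi\to i\psi$ of the Feynman rules excludes one-particle reducible graphs. When $\nabla^\mu A_\mu=0$ the ghost operator is symmetric, and it commutes with $k$. It follows that $\Pi_{ij}(x,x')=\Pi_{ji}(x',x)$, and so $\Lambda=\Lambda^T$.

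This proves~\eqref{main}. It also settles the vector and spinor sectors left open in~\cite{Toms}. To all orders, $\bar A$ is not renormalised, the background spinor has the Landau gauge factor $Z_\psi$, and the counterterms for the parameters in~\eqref{action} are the conventional ones.

\subsection{Renormalisation group functions}

Let a dot denote $\mu\,d/d\mu$. The Landau gauge anomalous dimensions are $\gamma=-Z_\phi^{-1}\dot Z_\phi$ and $\gamma_\theta=Z_\theta^{-1}\dot Z_\theta$. Define
\begin{equation}
\kappa=-\dot\Lambda+\gamma\Lambda+\Lambda\gamma^T.\label{kappadef}
\end{equation}
Since $Z_\phi\Pi Z_\phi^T$ is independent of $\mu$, $\kappa$ is the inhomogeneous term in the renormalisation group equation of the finite function $\Pi-\Lambda\delta$, and so is finite. In $d$ dimensions $k_a$ scales like $g_a^2$. The $r$-loop term of $\kappa$ is then $2r$ times the residue of the simple $r$-loop pole of $\Lambda$. Differentiating~\eqref{main} gives the exact equations
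\begin{subequations}\label{RG}
\begin{align}
\dot k_a&=\gamma_{\theta,a}\,k_a,\\
\frac{d\,h^{-1}}{d\ln\mu}&=\gamma\,h^{-1}+h^{-1}\gamma^T+\kappa,\label{RGh}\\
\dot{\bphi}&=(\gamma+\kappa h)\,\bphi.\label{RGphi}
\end{align}
\end{subequations}
None of $\gamma,\gamma_\theta,\kappa$ depends on $h$.

The pole of~\eqref{Pi} is evaluated in Appendix~\ref{appB}. Through two loops,
\begin{equation}
\kappa=-\frac2{16\pi^2}\sum_ak_aT_a^2\Big[1+\frac{C-Y+\frac74g_a^2C_a}{16\pi^2}\Big].\label{kappa}
\end{equation}
For $h=1$ this agrees with the quantity $\hat\gamma$ of~\cite{SSV2} when the gauge parameters used there are taken to the limit $\xi\to0$, $\xi\xi'=z$.

The other functions are known. At one loop $\gamma=(3C-Y)/16\pi^2$. Its two-loop term is given for the general theory in~\cite{MachacekVaughn}, and in our sign convention in eq.~(12a) of~\cite{SSV2} at $\xi=0$. For the ghost,
\begin{equation}
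\gamma_{\theta,a}=-\frac32\frac{g_a^2C_a}{16\pi^2}-\frac{g_a^4C_a}{(16\pi^2)^2}\Big(\frac{95}{24}C_a-\frac56S_{F,a}-\frac{11}{24}S_{S,a}\Big).\label{gtheta}
\end{equation}
The gauge and spinor terms can be found in~\cite{Davydychev}. The scalar term follows from them. In the Landau gauge the ghost and scalar self-energies with a vacuum polarisation inserted are the same integral, so $S_F$ and $S_S$ enter $\gamma_\theta$ in the same combination $\frac53S_F+\frac{11}{12}S_S$ as they enter $\gamma$.

For the model~\eqref{model}, put $C_z=z_1e_s^2+z_2g^2C_2$. Then~\eqref{RGphi} becomes
\begin{align}
\frac{\dot\varphi}\varphi={}&\frac{3C+2C_z-Y}{16\pi^2}+\frac1{(16\pi^2)^2}\Big\{2(C-Y)C_z+g^4C_2\Big[\Big(\frac{35}3+\frac72z_2\Big)d_R-\frac{31}{12}\Big]-\frac32C^2\nonumber\\
&-e_s^2\Big[\frac{10}3(e_\chi^2+d_Re_\psi^2)+\frac{11}6d_Re_s^2\Big]-\frac52Y\big(g^2C_2+e_\psi^2+e_\chi^2\big)\nonumber\\
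&+(d_R+1)\Big[\frac34\big(|y_+|^4+|y_-|^4\big)-\frac{\lambda^2}{18}\Big]\Big\}.\label{gammamodel}
\end{align}
At $z_a=1$ the first term is $(5C-Y)/16\pi^2$, the result of~\cite{Toms}. For all $z_a$ it cancels the $\mu$ dependence of~\eqref{ZB} and~\eqref{ZF}, which were calculated independently. The one-loop running of the metric is
\begin{subequations}\label{betaz}
\begin{align}
16\pi^2\dot z_1&=-z_1\Big[6C+2C_z-2Y+\tfrac83(e_\chi^2+d_Re_\psi^2)+\tfrac23d_Re_s^2\Big],\\
16\pi^2\dot z_2&=-z_2\Big[6C+2C_z-2Y-\tfrac16(35d_R-10)g^2\Big].
\end{align}
\end{subequations}
These are the analogues of the gauge parameter equations of~\cite{MartinPatel}. For generic couplings, $z_a=1$ is not preserved.

\subsection{The two-loop pole for a fixed metric}

Suppose that the metric is read off from the bare action, so that $z_{\B a}=1$. By~\eqref{main} this is the same as inserting $z_a=1-\dot z_a/2\epsilon+\cdots$ into the finite effective action. The two-loop term then contains
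\[
-\frac1{2\epsilon}\sum_a\dot z_a\,\frac{\partial\Gamma^{(1)}}{\partial z_a},
\]
with one term for each factor of the group.

Take the massless model~\eqref{model} in flat space. From~\eqref{P}, $\nu_+^2+\nu_-^2-2c^2=4c\,m_G^2+m_G^4$. The metric dependent part of the coefficient of $\ln\varphi^2$ in~\eqref{VB} is therefore $C_z\lambda\varphi^4/96\pi^2$, and the two-loop potential contains
\begin{equation}
-\frac{e_s^2\dot z_1+g^2C_2\dot z_2}{192\pi^2\,\epsilon}\,\lambda\varphi^4\ln\frac{\varphi^2}{\mu^2}.\label{pole}
\end{equation}
The poles of the one-loop counterterms for the field and couplings are already fixed, and the two-loop counterterms are polynomial in $\varphi$. No choice of them removes~\eqref{pole}.

In scalar electrodynamics $16\pi^2\dot z=-26e^2/3$ at $z=1$, and the pole is
\begin{equation}
\frac{13}{18}\,\frac{\lambda e^4\varphi^4}{(16\pi^2)^2\,\epsilon}\ln\frac{\varphi^2}{\mu^2}.
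\end{equation}
Reading the metric off from the renormalised action does not help. That would give $k_\B=e^2$ and $h_\B=Z_\phi^{-2}(1+\Lambda)^{-2}$, which has one more factor of $(1+\Lambda)^{-1}$ than~\eqref{main}. The pole remains, with $13/18$ replaced by $-1/6$.

\section{Effective action}\label{sec7}

The equations~\eqref{RG} can be solved at any order. Let $t$ label quantities at the scale $\mu e^t$, and define
\begin{equation}
\frac{d\rho}{dt}=\gamma\rho,\qquad\rho(0)=1,\qquad\mathcal I(t)=\int_0^tdt'\,\rho^{-1}\kappa\,(\rho^T)^{-1}.
\end{equation}
These are evaluated with the running couplings and with $k_a(t)=k_a\exp\int_0^t\gamma_{\theta,a}\,dt'$. Then
\begin{equation}
h^{-1}(t)=\rho\,(h^{-1}+\mathcal I)\,\rho^T,\qquad\bphi(t)=\rho\,(1+\mathcal Ih)\,\bphi.\label{solution}
\end{equation}
The prescription of~\cite{Toms} can be retained as the initial condition $h=1$, $k_a=g_a^2$ at one chosen scale.

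We write the terms of interest as
\begin{equation}
\Gamma=\Gamma_0+\int dv_x\Big[\tfrac12Z(\varphi)(\nabla\varphi)^2+V(\bphi)+\cdots\Big],
\end{equation}
where $V$ contains the potential and the terms linear and quadratic in the curvature. For $Z$ we take a direction $n$ that keeps the properties of Sec.~\ref{sec4} and is preserved by~\eqref{solution}. This is automatic in the model~\eqref{model} and in the Standard Model.

By Sec.~\ref{sec6}, $\Gamma$ is unchanged if $\mu$ is replaced by $\mu e^t$ and the couplings, metric and field by their running values. This holds separately for each term of the derivative expansion, so in each coefficient we may choose $t=\ln(|\bphi|/\mu)$. We count $g^2$, $k$, $Y$ and the quartic couplings as being of one order. Their products with $t$ are held fixed, as are $h$ and the ratios of the masses and curvature to the field. In the usual way~\cite{ColemanWeinberg,Bando}, the one-loop action with two-loop running then contains all leading and next-to-leading logarithms:
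\begin{subequations}\label{NLL}
\begin{align}
V&=\Big[U+\alpha_1R^{\mu\nu\lambda\sigma}R_{\mu\nu\lambda\sigma}+\alpha_2R^{\mu\nu}R_{\mu\nu}+\alpha_3R^2+V^{(1)}_{\rm Bose}+V^{(1)}_{\rm Fermi}\Big]_t,\\
Z&=\frac{\varphi(t)^2}{\varphi^2}\Big[1+Z^{(1)}_{\rm Bose}+Z^{(1)}_{\rm Fermi}\Big]_t.
\end{align}
\end{subequations}
The one-loop terms are~\eqref{VB}, \eqref{ZB}, \eqref{VF} and~\eqref{ZF}, and $\Gamma_0$ is evaluated at the same scale. The field and metric run according to~\eqref{solution}, with~\eqref{kappa} and~\eqref{gtheta}.

The parameters of~\eqref{action} run with the conventional two-loop functions~\cite{MachacekVaughn,Jack}. Results quoted in a scheme based on the $d$-dimensional conformal coupling must first be converted by the corresponding finite shift of $U_1$. For the massless model with $z_a=1$, the terms of~\eqref{NLL} of one-loop order and linear in $t$ are the logarithms considered in~\cite{Toms}.

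The effect of the running metric can be seen in closed form. Take one gauge coupling, one scalar multiplet with $C=g^2C_2$, and no Yukawa couplings. Let $C_G$ be the adjoint Casimir invariant and $\tau=\int_0^tg^2dt'/16\pi^2$. At one loop~\eqref{RG} gives
\begin{equation}
\frac{dz}{d\tau}=2C_2\,z\,(z_*-z),\qquad z_*=\frac{35C_G-8S_F-2S_S}{12C_2}-3.
\end{equation}
Starting from $z=1$,
\begin{equation}
\frac{\varphi(t)}\varphi=\Big(1-\frac1{z_*}\Big)e^{3C_2\tau}+\frac1{z_*}\,e^{(3+2z_*)C_2\tau}
=e^{5C_2\tau}\big[1+2C_2^2(z_*-1)\tau^2+\cdots\big].
\end{equation}
A resummation with fixed metric, of the kind made in~\cite{LinChyi}, gives only $e^{5C_2\tau}$. Unless $z_*=1$ it misses part of the leading logarithms from two loops onwards.

For $SU(2)$ with one scalar doublet $z_*=41/9$, and $z$ approaches this value in the ultraviolet from any positive initial value. For scalar electrodynamics $z_*=-10/3$. There $z$ grows in the infrared, and the one-loop solution diverges when $[e^2(t)/e^2]^{10}=3/13$. The loop expansion of this off-shell quantity ceases to be reliable before that point is reached, although the gauge coupling is small.

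\section{Conclusions}\label{sec8}

The Vilkovisky-DeWitt effective action of a general Yang-Mills Yukawa theory in curved spacetime is renormalisable to all orders, provided that the field space metric is renormalised as in~\eqref{main}. It remains gauge invariant and independent of the gauge condition, but the metric has to be specified at a scale. The inverse scalar metric obeys the linear equation~\eqref{RGh}, whose only ingredient beyond the Landau gauge anomalous dimensions is the pole of the two-point function~\eqref{Pi}. This led to the next-to-leading logarithmic action~\eqref{NLL} for arbitrary masses.

The finite gradient term was obtained only for backgrounds of fixed direction, and the non-local terms due to massless modes were not evaluated. Neither restriction affects Sec.~\ref{sec6}. Gravity has been kept classical throughout.

\appendix
\section{Evaluation of the gradient term}\label{appA}

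If an operator with Weyl symbol $H(p)$ is varied by $\delta H$ carrying momentum $q$, the second order term of $\frac12\Tr\ln H$ is
\begin{equation}
-\frac14\int_p\tr\big[\delta H^\dagger\,H^{-1}(p+q/2)\,\delta H\,H^{-1}(p-q/2)\big].\label{second}
\end{equation}
We also need
\begin{equation}
\int_p\frac{16\pi^2}{(p^2+m_1^2)((p+q)^2+m_2^2)}=\frac1\epsilon-\int_0^1dv\ln\frac{vm_1^2+(1-v)m_2^2+v(1-v)q^2}{\mu^2}.\label{bubble}
\end{equation}
Below, $s=p^2$, and all contributions are to $16\pi^2Z^{(1)}_{\rm Bose}$ after subtraction.

The components of $\eta$ orthogonal to $\mathcal T$ decouple in~\eqref{quad}. By~\eqref{second} and~\eqref{bubble} they give the last term of~\eqref{ZB}. In the same way the ghosts give $-c'^2/6c=-2c/3\varphi^2$ for each $c$.

For $\eta\in\mathcal T$ we solve the constraint by $A=A_\perp+\nabla\Delta^{-1}W^T\eta$, with $A_\perp$ transverse. The Jacobian is field independent. The matrix $X/\varphi^2$ is constant. With $\pi=(X/\varphi^2)\Delta^{-1}(\varphi\eta)$, integration by parts gives
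\begin{align}
\mathcal L_2={}&\tfrac12A_\perp^T(\Delta+M^2)A_\perp-\frac{2\nabla^\mu\varphi}\varphi\,(\eta+\varphi\pi)^TNA_{\perp\mu}\nonumber\\
&+\tfrac12\eta^T(\Delta+m_G^2+2X)\eta-2\,\eta^T\nabla^\mu\varphi\,\nabla_\mu\pi+\tfrac12\varphi^2|\nabla\pi|^2.\label{split}
\end{align}

\paragraph{Transverse vectors.} The trace of the two transverse projectors in~\eqref{second} is $d-1-(d-1)q^2/ds$ to order $q^2$, after averaging over angles. The $q^2$ term is convergent. Each eigenvalue of $M^2$ contributes
\begin{equation}
\frac12\Big(\frac12+\frac34\Big)\frac{[(M^2)']^2}{M^2}=\frac{5M^2}{2\varphi^2}.\label{TT}
\end{equation}

\paragraph{Mixing.} The second term of~\eqref{split} already contains one derivative, so constant background propagators suffice. That of $\eta$ is $s/P(s,X)$. That of $\eta+\varphi\pi$ is therefore $(s+X)^2/sP=1/s-m_G^2/P$. The contribution is
\begin{equation}
-\frac{4(d-1)}{d}\,\frac{16\pi^2}{\varphi^2}\int_p\tr_{\mathcal T}\Big[\Big(\frac1s-\frac{m_G^2}{P}\Big)\frac{\widetilde M^2}{s+\widetilde M^2}\Big].
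\end{equation}
The $1/s$ term gives $\varphi^{-2}\,\tr\,\widetilde M^2[3\ln(\widetilde M^2/\mu^2)-\frac52]$, and the constant cancels~\eqref{TT}. What remains is the trace in~\eqref{ZB}.

\paragraph{Goldstone modes.} The second line of~\eqref{split} is diagonal in an eigenbasis of $X$. Up to a total derivative, $\frac12\varphi^2|\nabla\pi|^2=\frac12\varphi^2\pi\Delta\pi+\frac14(\nabla^2\varphi^2)\pi^2$. We expand each symmetrised kernel about the midpoint of its two arguments, whose separation we call $y$. The kernel $G_0\propto|y|^{2-d}$ of $\Delta^{-1}$ has the angular average $y_\nu\partial_\mu G_0\to\delta_{\mu\nu}(2-d)G_0/d$. The Weyl symbol has no term with one derivative of $\varphi$, and equals $H_0+H_2$ with
\begin{equation}
H_0=\frac Ps,\qquad H_2=\frac{2(d-2)}{d}\,\frac{c}{\varphi^2}\,\frac{\varphi\nabla^2\varphi-(\nabla\varphi)^2}{s}+\frac{c\nabla^2c}{2s^2}.
\end{equation}
Here $H_2$ has been averaged over angles, which is sufficient because it enters linearly. The term $\varphi^2\pi\Delta\pi$ also produces $y^2G_0$, whose Fourier transform is proportional to $\epsilon/s^2$. This multiplies a convergent integral and drops out.

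The $q^2$ term of~\eqref{second} for a scalar symbol follows by expanding $\ln H_0(p\pm q/2)$. The two-derivative Lagrangian is then
\begin{equation}
\frac12\int_p\frac{H_2}{H_0}+\frac1{16d}\int_p(\nabla\ln H_0)^2\,\partial_p^2\ln H_0.\label{Weyl}
\end{equation}
In the first term we use $16\pi^2\int_pP^{-1}=1/\epsilon-\ell$ and $16\pi^2\int_p(sP)^{-1}=I$. After integration by parts it contributes $(c/\varphi^2)[2\ell+1+\varphi(\ell-cI)']$. The second term is convergent. In four dimensions $\partial_p^2=4s^{-1}\partial_ss^2\partial_s$, and $s\,\partial_s\ln H_0=(s^2-c^2)/P$, so it gives the integral in~\eqref{zeta}. Adding the ghost term $-2c/3\varphi^2$ yields $\zeta(c)$.

\section{Evaluation of $\Lambda$ at two loops}\label{appB}

The function~\eqref{Pi} is logarithmically divergent. We evaluate it at zero external momentum, and regulate the infrared by requiring $p^2>\mu^2$ for the momentum that circulates through one of the two operators. The one-loop integrand is $-\sum_ak_aT_a^2/p^4$. At two loops there is a self-energy on the scalar line, a self-energy on the ghost line, and a vector exchanged between the two lines.

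Define
\begin{equation}
B_0=\int_q\frac1{q^2(p-q)^2}=\frac1{16\pi^2}\Big(\frac{\mu^2}{p^2}\Big)^{\epsilon}\Big(\frac1\epsilon+2+O(\epsilon)\Big).
\end{equation}
The relation $p^2\int_qq^{-4}(p-q)^{-2}=-(d-3)B_0$ gives
\begin{equation}
\int_q\frac{p^2q^2-(p\cdot q)^2}{q^4(p-q)^2}=\frac{d-1}4\,p^2B_0.
\end{equation}
Before subtraction the Landau gauge inverse propagators of the scalar and ghost are therefore
\begin{equation}
p^2\big[1+\big(Y-(d-1)C\big)B_0\big],\qquad p^2\big[1-\tfrac14(d-1)g_a^2C_aB_0\big].
\end{equation}

For transverse $A$ the scalar and ghost operators are $\Delta-2A\cdot\partial$ and $\Delta-A\cdot\partial$ to first order. The group factor of the exchange graph is
\[
-\sum_{b,c}k_bg_c^2\,[T_c,T_b]\,T_cT_b=-\frac12\sum_ak_ag_a^2C_aT_a^2.
\]
Relative to the one-loop integrand the graph is
\begin{equation}
g_a^2C_a\int_q\frac{p^2q^2-(p\cdot q)^2}{q^4(p-q)^4}=\frac{g_a^2C_a}{16\pi^2}\int_0^\infty dq^2\,\frac{3p^2}{4\max(p^2,q^2)^2}=\frac32\,\frac{g_a^2C_a}{16\pi^2}.
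\end{equation}
The integral is finite. We used the fact that the average of $\sin^2\vartheta/(p-q)^4$ over the three-sphere is $\frac34\max(p^2,q^2)^{-2}$, where $\vartheta$ is the angle between $p$ and $q$. This is the mean value property of the Newtonian potential in six dimensions.

With the self-energy counterterms included, the term $-k_aT_a^2/p^4$ is multiplied by
\begin{equation}
1+\frac1{16\pi^2}\Big[\Big(\frac{\mathcal A_a}\epsilon+\mathcal B_a\Big)\Big(\frac{\mu^2}{p^2}\Big)^\epsilon-\frac{\mathcal A_a}\epsilon\Big],
\end{equation}
where $\mathcal A_a=3C-Y+\frac34g_a^2C_a$ and $\mathcal B_a=4C-2Y+\frac52g_a^2C_a$. The last integration is
\[
16\pi^2\int_{p^2>\mu^2}\frac1{p^4}\Big(\frac{\mu^2}{p^2}\Big)^{r\epsilon}=\frac{1+\epsilon+O(\epsilon^2)}{(r+1)\epsilon},
\]
and we obtain
\begin{equation}
\Lambda=-\frac1{16\pi^2}\sum_ak_aT_a^2\Big[\frac1\epsilon+\frac1{16\pi^2}\Big(-\frac{\mathcal A_a}{2\epsilon^2}+\frac{\mathcal B_a-\mathcal A_a}{2\epsilon}\Big)\Big].
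\end{equation}
The simple poles give~\eqref{kappa}. The double pole provides a check. Finiteness of~\eqref{kappadef} requires $\mathcal A_a/16\pi^2=\gamma-\frac12\gamma_{\theta,a}$ at one loop, and this is satisfied.

\end{document}
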